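# Mirror Symmetry for Twistor Superspace and Super Grassmannians at Finite Kähler Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the mirror of $\mathbf{CP}^{3|4}$ is the ambitwistor quadric in $\mathbf{CP}^{3|3}\times\mathbf{CP}^{3|3}$ at every nonsingular value of the Kähler parameter $t$, and not only for $t\to\pm\infty$. The parameter enters through the normalization of the volume form and the position of eight hyperplanes. We then extend the result to the Calabi–Yau super Grassmannians $\mathrm{Gr}(k|0;n|n)$. Their mirror is an ordinary Grassmannian with two anticanonical divisors removed. For nonresonant twisted masses we prove that it has exactly $\binom nk$ independent cycles, whose periods give the genus zero A-model.

## 1. Introduction

Aganagic and Vafa [1] extended the T-duality derivation of mirror symmetry [2] to supermanifolds. Their main application was the conjecture of [3] that the twistor superspace $\mathbf{CP}^{3|4}$ is mirror to the quadric in $\mathbf{CP}^{3|3}\times\mathbf{CP}^{3|3}$. Both spaces describe $\mathcal N=4$ Yang–Mills theory [4]. They found a hypersurface that turns into an affine patch of the quadric as $t\to\pm\infty$, and left the meaning of finite $t$ open.

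Kumar and Policastro [5] studied the reverse direction, again in a limit. More recently Zou [6] matched chiral rings and correlators of abelian models with their Landau–Ginzburg mirrors, and raised the nonabelian case as a problem. Phases of models with super Grassmannian targets are studied in [7], and a general Weyl-orbifold proposal for nonabelian mirrors is given in [8].

In this paper we first remove the limit. A monomial change of variables turns the mirror of $\mathbf{CP}^{n-1|n}$ into the quadric for all $t$ (Theorem 1). Contrary to the reading in [1], the complex structure of the mirror does not vary with $t$.

The same variables lead to a mirror for the space $\mathrm{Gr}(k|0;n|n)$ of even $k$-planes in $\mathbf C^{n|n}$. We prove a mirror theorem for it for all $k$ and $n$ (Theorem 2). Twistor superspace is the case $(k,n)=(1,4)$, and compactified chiral $\mathcal N=4$ superspace is the case $(2,4)$.

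The new mirror is a multiplicative analogue of the Marsh–Rietsch mirror of the Grassmannian [9], which Lam and Templier related to Hecke operators [10]. The closest mathematical result is that of Kamgarpour and Yi [11]. They show that hypergeometric local systems are Hecke eigenvalues, and write out the correspondence for $k=1$. Their theorem implies that exterior powers also arise from Hecke correspondences, and our Lemma 3 is an elementary relative of their rigidity argument. We add the explicit geometry for all $k$ and the identification of the periods of its volume form, which an isomorphism of local systems does not provide.

Our method is to view the mirror as a space of periodic difference operators of order $k$ with scalar monodromy, a description of Grassmannians familiar from [12]. We factor these operators into first order ones and recover the scalar locus by Springer theory and a Harish-Chandra limit.

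Section 2 reviews the abelian case and develops this method. Section 3 applies it to projective superspaces and super Grassmannians. Section 4 returns to the twistorial Calabi–Yau.

## 2. Mirror periods and a difference operator

Throughout, $n\ge2$ and $1\le k\le n$. We write
$$r=k(n-k),\qquad m=\tfrac12k(k-1),\qquad N=k(n-1)=r+2m .$$

### 2.1. Review of the A-model and the abelian mirror

The Landau–Ginzburg mirror of $\mathbf{CP}^{n-1|n}$ found in [1], with twisted masses $\lambda_I$ for the bosons and $\mu_I$ for the fermions, is
$$\int\prod_{I=1}^n dY_I\,dX_I\,d\eta_I\,d\chi_I\;\delta\Big(\sum_I(Y_I-X_I)-t\Big)\,\Psi\, e^{-W},\tag{2.1}$$
$$W=\sum_I e^{-Y_I}+e^{-X_I}(1+\eta_I\chi_I),\qquad \Psi=\exp\sum_I(\mu_IX_I-\lambda_IY_I).$$
We take (2.1) as given. In statements about periods we assume the nonresonance condition
$$\lambda_I-\mu_J\notin\mathbf Z\quad\text{for all } I,J.\tag{2.2}$$

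Following [13], the genus zero A-model of $\mathrm{Gr}(k|0;n|n)$ means the Gromov–Witten theory of $\mathrm{Gr}(k,n)$ twisted by the equivariant Euler class of $(S^\vee)^{\oplus n}$. Here $S$ is the tautological bundle. Let $H_i$ be the Chern roots of $S^\vee$, let $q$ be the instanton parameter, and put $p=(-1)^{k-1}q$. By [14], the small $J$-function is obtained by the usual normalization and mirror map from
$$\mathcal I=\sum_{d_i\ge0}p^{\sum_i(H_i+d_i)}\prod_{i<j}\frac{H_i+d_i-H_j-d_j}{H_i-H_j}\prod_{i,J}\frac{(H_i-\mu_J+1)_{d_i}}{(H_i-\lambda_J+1)_{d_i}}.\tag{2.3}$$
We have set $\hbar=1$ and ignored a constant phase.

For supertraceless masses, $\sum\lambda_I=\sum\mu_I$, the mirror map is trivial. To see this, restore $\hbar$. The series multiplying $p^{\sum H_i/\hbar}$ is homogeneous of degree zero, and it equals $(1-p)^{-k}$ when $\lambda=\mu$. Its $1/\hbar$ coefficient is therefore a multiple of $\sum(\lambda_I-\mu_I)$. So for such masses
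$$J=(1-p)^k\,\mathcal I.\tag{2.4}$$

Put $\alpha_I=\lambda_I$, $\beta_I=1-\mu_I$ and $\theta=p\,d/dp$. Let $\mathrm{Sol}$ be the rank $n$ local system on $p\ne0,1$ of solutions of
$$\prod_I(\theta-\alpha_I)f=p\prod_I(\theta+\beta_I)f.\tag{2.5}$$
If the $\lambda_I$ are distinct modulo $\mathbf Z$, a basis is
$$f_i=p^{\lambda_i}\sum_{d\ge0}p^d\prod_J\frac{(\lambda_i-\mu_J+1)_d}{(\lambda_i-\lambda_J+1)_d}.$$
Torus fixed points are labelled by $k$-element subsets $K\subset\{1,\dots,n\}$, and at such a point the $H_i$ become the $\lambda_i$ with $i\in K$. The Vandermonde factor in (2.3) then gives a Wronskian:
$$\mathcal I|_K=\text{const}\cdot\mathrm{Wr}(f_i)_{i\in K},\qquad \mathrm{Wr}(f_1,\dots,f_k)=\det(\theta^{j-1}f_i).\tag{2.6}$$

For a multivalued function $\Phi$ on a variety $X$, let $H_*(X,\Phi)$ be the homology of compact chains carrying a branch of $\Phi$. For smooth $X$ it is Poincaré dual to compactly supported cohomology. We need the following form of Euler's integral.

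**Euler's integral** [15]. *Put $u_{n+1}=pu_1$ and $v_I=u_I-u_{I+1}$. Let $U_1(p)\subset\mathbf{CP}^{n-1}$ be the set where all $u_I$ and $v_I$ are nonzero, and let*
$$\Phi=\prod_I(u_{I+1}/v_I)^{\alpha_I}(u_I/v_I)^{\beta_I},\qquad \omega=Du\Big/\prod_I u_I ,$$
*where $Du$ is the projective volume element. Assume (2.2) and $p\neq0,1$. Then $H_i(U_1(p),\Phi)=0$ for $i\ne n-1$, and $\gamma\mapsto\int_\gamma\Phi\,\omega$ is an isomorphism of local systems from $H_{n-1}$ to $\mathrm{Sol}$.*

We also use a standard **scaling argument**. Suppose $\mathbf C^*$ acts on a variety and multiplies $\Phi$ by $s^\kappa$ with $\kappa\notin\mathbf Z$. One turn around the unit circle acts on compactly supported twisted cohomology both as $1$ and as $e^{2\pi i\kappa}$, so this cohomology vanishes. A closed union of finitely many such strata can thus be removed from a smooth variety without changing its twisted homology.

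### 2.2. Extension to operators of order $k$

Let $T$ be the shift on sequences, $(Tf)_I=f_{I+1}$ for $I\in\mathbf Z$. Let $\mathcal L_k$ be the space of operators
$$(Lf)_I=\sum_{j=0}^kc_{I,j}f_{I+j},\qquad c_{I+n,j}=c_{I,j},\qquad \sum_jc_{I,j}=1,\qquad c_{I,0}\,c_{I,k}\ne0 .$$
The normalization says that $L$ fixes the constant sequence $\mathbf 1$. We extend $\alpha_I,\beta_I$ periodically and define
$$\Phi=\prod_{I=1}^nc_{I,0}^{\alpha_I}\,c_{I,k}^{\beta_I},\qquad \nu=\Phi\prod_{I=1}^n\frac{dc_{I,0}\cdots dc_{I,k-1}}{c_{I,0}\,c_{I,k}^{\,k}}.$$
We will compute $\nu$ in two coordinate systems.

For the first, solve $Lu=0$ with row vectors $u_I\in\mathbf C^k$, taking $u_1,\dots,u_k$ to be the standard basis. Then $u_{I+n}=u_Ig$, where $g\in GL(k)$ is the monodromy. Put
$$v_I=u_I-u_{I+1},\qquad \Delta_I(u)=\det(u_I,\dots,u_{I+k-1}).$$

**Lemma 1.** *The variables $(u_{k+1},\dots,u_n,g)$ identify $\mathcal L_k$ with the open subset of $\mathbf C^r\times GL(k)$ on which all $\Delta_I(u)$ and $\Delta_I(v)$ are nonzero. In these variables*
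$$c_{I,0}=\pm\frac{\Delta_{I+1}(u)}{\Delta_I(v)},\qquad c_{I,k}=\pm\frac{\Delta_I(u)}{\Delta_I(v)},\tag{2.7}$$
$$\nu=\pm\,\Phi\,\omega_g\wedge\frac{d^{k^2}g}{\det g},\qquad \omega_g=\frac{d^ku_{k+1}\cdots d^ku_n}{\Delta_1(u)\cdots\Delta_n(u)}.\tag{2.8}$$

*Proof.* By Cramer's rule, the linear relation among $u_I,\dots,u_{I+k}$ has the signed maximal minors as its coefficients. Their sum is $\pm\Delta_I(v)$. This gives the identification and (2.7).

Now put $e_{I,j}=c_{I,j}/c_{I,k}$ for $j<k$. The $I$-th factor of $\nu/\Phi$ is $\pm d^ke_I/e_{I,0}$, and $e_{I,0}=\pm\Delta_{I+1}(u)/\Delta_I(u)$. The recursion $u_{I+k}=-\sum_je_{I,j}u_{I+j}$ is a triangular change of variables with Jacobian $\pm\prod_I\Delta_I(u)$. Hence
$$\nu=\pm\Phi\prod_{I=1}^n\frac{d^ku_{I+k}}{\Delta_{I+1}(u)}.$$
The vectors $u_{n+1},\dots,u_{n+k}$ are the rows of $g$, while $\Delta_1=1$ and $\Delta_{n+1}=\det g$. This is (2.8). ∎

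In particular, the operators in $\mathcal L_1$ with monodromy $p$ form $U_1(p)$, and there $\nu=\pm\Phi\,\omega\wedge d\log p$.

The second coordinate system comes from writing $L=L_k\cdots L_1$ with $L_j=a_{I,j}+b_{I,j}T$ in $\mathcal L_1$. The monodromy of $L_j$ is $z_j=\prod_I(-a_{I,j}/b_{I,j})$. Since
$$c_{I,0}=\prod_ja_{I,j},\qquad c_{I,k}=\prod_jb_{I+k-j,\,j},$$
the function $\Phi$ factors into $k$ first order copies, with the $\beta_I$ cyclically relabelled in each. Relabelling does not change (2.5). Let $\nu^{(j)}$ be the form on the $j$-th factor, and put $V(z)=\prod_{i<j}(z_i-z_j)$.

**Lemma 2.** *The pullback of $\nu$ to $\mathcal L_1^{\,k}$ is $\pm V(z)\,\nu^{(1)}\wedge\dots\wedge\nu^{(k)}$.*

*Proof.* Write $L=L'L_1$ with $L_1=a_I+b_IT$, and put $\mathbf b_j=\prod_Ib_{I,j}$. Let $\psi$ span $\ker L_1$. Then $\psi_{I+n}=z_1\psi_I$ and $\psi_I-\psi_{I+1}=\psi_I/b_I$. We compute the Jacobian of $(L',L_1)\mapsto L$.

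The variations $\delta L'\,L_1$ are exactly those that kill $\psi$. In row $I$, right multiplication by $L_1$ and pairing with $\psi$ form an exact sequence
$$0\to\mathbf C^k\to\mathbf C^{k+1}\to\mathbf C\to0,$$
whose determinant is $\pm a_I\cdots a_{I+k-1}/\psi_{I+k}$. Multiplication by $L_1$ preserves row sums, so imposing the normalization does not alter this factor.

The remaining variations give $(L'\delta L_1)\psi=L'(\delta a\,\psi/b)$. Their determinant is $\det L'(z_1)\prod_I\psi_I/b_I$, where $L'(z)$ denotes $L'$ acting on sequences with $f_{I+n}=zf_I$.

We have $\prod_I\psi_{I+k}/\psi_I=z_1^k$ and $\prod_Ia_I=\pm z_1\mathbf b_1$. The Jacobian is therefore
$$\pm\,\mathbf b_1^{\,k-1}\det L'(z_1)=\pm\,\mathbf b_1^{\,k-1}\prod_{j\ge2}\mathbf b_j\,(z_1-z_j).$$
By induction the full Jacobian is $\pm V(z)\prod_j\mathbf b_j^{\,k-1}=\pm V(z)\prod_Ic_{I,k}^{\,k-1}$. Dividing by $\prod_Ic_{I,0}c_{I,k}^{\,k}$ leaves $\pm V(z)\prod da_{I,j}/(a_{I,j}b_{I,j})$, as required. ∎

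Not every operator factors, but those that do not are invisible to the twisted homology. Let $\tilde{\mathcal L}_k$ be the space of pairs $(L,E_\bullet)$, where $E_\bullet$ is a complete flag in $\ker L$ preserved by $T^n$. Let $z_j$ be the eigenvalue of $T^n$ on $E_j/E_{j-1}$. A factorization of $L$ defines such a flag by $E_j=\ker L_j\cdots L_1$.

**Lemma 3.** *The map $\mathcal L_1^{\,k}\to\tilde{\mathcal L}_k$ is an open embedding. Its complement is a finite union of locally closed strata, each with a $\mathbf C^*$ action that fixes $z$ and multiplies $\Phi$ by some $s^{\alpha_I+\beta_J}$.*

*Proof.* The case $k=1$ is trivial. For $k>1$ let $\psi$ span $E_1$.

Suppose that $\psi_I\ne0$ and $\psi_I\ne\psi_{I+1}$ for all $I$. Then exactly one $L_1\in\mathcal L_1$ kills $\psi$. Right division gives $L=L'L_1$ with $L'\in\mathcal L_{k-1}$, and $L_1E_\bullet$ is a flag for $L'$. So this open set is $\tilde{\mathcal L}_{k-1}\times\mathcal L_1$, and by induction we need only treat its complement.

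Stratify the complement according to which $\psi_I$ vanish and which neighbours are equal. On each stratum we can fix consecutive points $A<B$ of the support of $\psi$ such that one of the following holds:

- there is an index $C$ with $A<C<B$;
- $B=A+1$ and $\psi_A=\psi_B$.

The operator $L$ factors through the space of sequences modulo $\psi$. This space has the following linear coordinates: $f_{C'}$ for each zero $C'$ of $\psi$, and
$$\varphi_{A'B'}(f)=f_{A'}/\psi_{A'}-f_{B'}/\psi_{B'}$$
for each consecutive pair $A'<B'$ in the support. Define an automorphism $\sigma_s$ of this space by
$$\varphi_{AB}\mapsto s\,\varphi_{AB}+(1-s)\,\varphi_{AB}(\mathbf 1)\,f_C ,$$
with the same rule for the translates of $(A,B,C)$ by multiples of $n$, and with all other coordinates fixed. In the second case above $\varphi_{AB}(\mathbf 1)=0$, and the last term is absent.

The $\sigma_s$ form a $\mathbf C^*$ action that commutes with $T^n$ and fixes $\mathbf 1$. We let it send $(L,E_\bullet)$ to $(L\sigma_s,\sigma_s^{-1}E_\bullet)$. This leaves $\psi$ and $z$ unchanged.

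Row $I$ of $L$ is a functional supported on $[I,I+k]$ that kills $\psi$. It is therefore a combination of the coordinates supported in that interval, and so is row $I$ of $L\sigma_s$. The coefficient $c_{I,0}$ changes only when $I\equiv A \pmod n$, and $c_{I,k}$ changes only when $I+k\equiv B$. In those rows the extreme coefficient comes from the translate of $\varphi_{AB}$ alone, so it is multiplied by $s$. Hence $L\sigma_s\in\mathcal L_k$, and $\Phi$ is multiplied by $s^{\alpha_A+\beta_{B-k}}$. ∎

We can now combine these results. The fibre $\tilde{\mathcal L}_z$ over $z$ is smooth of dimension $N$, because by Lemma 1 it is open in the product of $\mathbf C^r$ with a fibre of the Grothendieck–Springer family. By (2.2), Lemma 3 and the scaling argument, it has the same twisted homology as $\prod_jU_1(z_j)$. This holds in families over $z$.

So on $(\mathbf C^*\setminus\{1\})^k$, *including the diagonals*, the homology is concentrated in degree $N$ and forms a local system. By Lemma 2 and Euler's integral, the period
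$$P_\Gamma(z)=\frac1{V(z)}\int_\Gamma\frac{\nu}{d\log z_1\cdots d\log z_k},$$
defined at first for distinct $z_j$, extends to an isomorphism
$$H_N(\tilde{\mathcal L}_z,\Phi)\;\cong\;\mathrm{Sol}_{z_1}\otimes\dots\otimes\mathrm{Sol}_{z_k}.\tag{2.9}$$

## 3. Examples

### 3.1. Mirror of $\mathbf{CP}^{n-1|n}$ at finite $t$

Put $p=(-1)^ne^{-t}$, the sign being a shift of the theta angle. As before, $u_{n+1}=pu_1$ and $v_I=u_I-u_{I+1}$. Let $Q$ be the standard quadric $x\cdot v+\eta\cdot\chi=0$ in $\mathbf{CP}^{n-1|n-1}\times\mathbf{CP}^{n-1|n-1}$, and let $\Omega$ be its standard volume form.

**Theorem 1.** *Let the masses be supertraceless.*

*(a) For every $t$, the model (2.1) reduces to the complement of the hyperplanes $x_I=0$ and $u_I=0$ in the hypersurface*
$$Q_p:\quad F=\sum_{I=1}^nx_I(u_I-u_{I+1})+\sum_{i=1}^{n-1}\eta_i\chi_i=0\tag{3.1}$$
*of $\mathbf{CP}^{n-1|n-1}\times\mathbf{CP}^{n-1|n-1}$. Its volume form is $\Omega_p=\mathrm{Res}\,(Dx\,Du\,d\eta\,d\chi/F)$.*

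*(b) For $p\ne1$, the linear map $u\mapsto v$ identifies $Q_p$ with $Q$, and $\Omega_p=\Omega/(1-p)$.*

*(c) If in addition (2.2) holds, then integration of $\Psi\,\Omega$ identifies the middle twisted homology of this complement with $(1-p)\,\mathrm{Sol}$. By (2.4), its periods are the linear combinations of the components of the $J$-function of $\mathbf{CP}^{n-1|n}$.*

*Proof.* The change of variables is
$$e^{-X_I}=x_Iu_I,\qquad e^{-Y_I}=-x_Iu_{I+1}.\tag{3.2}$$
It solves the constraint in (2.1). It is also invertible modulo $(x,u)\sim(sx,s^{-1}u)$. Indeed, $u_{I+1}/u_I=-e^{X_I-Y_I}$ determines $u$ up to scale, and the constraint is exactly the condition $u_{n+1}=pu_1$. The bosonic measure becomes $\prod d\log x_I\,d\log u_I$ divided by this $\mathbf C^*$.

Next absorb $x_I$ into $\eta_I$ and $u_I$ into $\chi_I$. The Berezinian $\prod x_Iu_I$ makes the measure flat, and (2.1) becomes
$$\int\frac{d^nx\,d^nu\,d^n\eta\,d^n\chi}{\mathrm{vol}\,\mathbf C^*}\;\Psi\,\exp\Big(-\sum_{I=1}^n(x_Iv_I+\eta_I\chi_I)\Big).\tag{3.3}$$

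We now make the same reduction as in [1]. Integrate out $\eta_n,\chi_n$, and let $\Lambda$ be the overall scale of $(x,\eta)$. The measure on $\mathbf C^{n|n-1}$ is $d\Lambda\,Dx\,d\eta$, the exponent is $-\Lambda F$, and $\Psi$ is independent of $\Lambda$ because the masses are supertraceless. So $\Lambda$ is a Lagrange multiplier imposing $F=0$. This proves (a). The map $u\mapsto v$ has determinant $1-p$, which gives (b).

For (c), a period is by definition the integral of $\Psi\,Dx\,Du\,d\eta\,d\chi/F$ over the odd variables and over a tube around a twisted cycle. The odd integration gives a nonzero constant times $\Psi\,Dx\,Du/(x\cdot v)^n$.

On a stratum where $v_I=0$, rescaling $x_I$ multiplies $\Psi$ by $s^{\lambda_I-\mu_I}$. Such strata can therefore be removed. On the rest, the variables $w_I=x_Iv_I$ split the space as
$$U_1(p)\times\Big\{[w]:\ \sum w_I=0,\ \text{all } w_I\neq0\Big\}.$$
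Up to a phase, the form splits as
$$\Phi\,\omega\wedge\frac{\prod_I w_I^{\lambda_I-\mu_I}\,Dw}{(\sum_I w_I)^n}.$$
The second factor is the complement of $n$ generic hyperplanes in $\mathbf{CP}^{n-2}$, and its twisted homology is spanned by a regularized simplex. Dirichlet's integral gives its period as a nonzero multiple of
$$\frac{\prod_{i<n}\Gamma(1+\lambda_i-\mu_i)}{\Gamma(\mu_n-\lambda_n)}\neq0 .$$
Euler's integral for the first factor, together with (b), now gives (c). ∎

The independence of $t$ can also be seen in the affine equation obtained in [1] for $n=4$:
$$\sum_{i=1}^3\big(x_i(y_i+1)+\eta_i\chi_i\big)+1+e^ty_1y_2y_3=0 .$$
Under the polynomial automorphism
$$x_1'=x_1+e^ty_2y_3,\qquad x_2'=x_2-e^ty_3,\qquad x_3'=x_3+e^t ,$$
it becomes the affine quadric $\sum_i\big(x_i'(y_i+1)+\eta_i\chi_i\big)+1-e^t=0$.

### 3.2. Mirror of the super Grassmannians

Represent a point of $\mathrm{Gr}(k,n)$ by $n$ row vectors $u_I\in\mathbf C^k$. Extend them by $u_{I+n}=pu_I$, and put $v_I=u_I-u_{I+1}$. Define
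$$U_k(p)=\{\Delta_I(u)\ne0,\ \Delta_I(v)\ne0\ \text{ for all } I\}\subset\mathrm{Gr}(k,n),$$
$$\Phi=\prod_{I=1}^n\Big(\frac{\Delta_{I+1}(u)}{\Delta_I(v)}\Big)^{\lambda_I}\Big(\frac{\Delta_I(u)}{\Delta_I(v)}\Big)^{1-\mu_I}.$$
The two divisors removed are the usual anticanonical divisor of cyclic Plücker coordinates and its preimage under $1-T$. Let $\omega$ be the standard $p$-independent volume form with simple poles on the first divisor.

By Lemma 1, $U_k(p)$ is the set of operators in $\mathcal L_k$ with monodromy $g=p\cdot1$, and the two definitions of $\Phi$ agree up to a phase. The minors that wrap around the cycle contain $1,2,\dots,k-1$ factors of $p$. Hence $\omega_{p\cdot1}=\pm p^{-m}\omega$.

**Theorem 2.** *Assume (2.2) and $p\ne0,1$. Then $H_i(U_k(p),\Phi)=0$ for $i\ne k(n-k)$. There is an isomorphism, compatible with continuation in $p$,*
$$H_{k(n-k)}(U_k(p),\Phi)\cong\Lambda^k\,\mathrm{Sol},\qquad\gamma\mapsto\xi_\gamma,\qquad\text{such that}\qquad\int_\gamma\Phi\,\omega=\mathrm{Wr}(\xi_\gamma).$$
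*In particular, if the $\lambda_I$ are distinct modulo $\mathbf Z$, there is a basis of $\binom nk$ cycles whose periods are the components $\mathcal I|_K$ of the $I$-function of $\mathrm{Gr}(k|0;n|n)$.*

*Proof.* We first find the cycles and then compute their periods.

Let $\pi:\tilde G\to GL(k)$ be the Grothendieck–Springer map, whose fibre over $g$ is the set of $g$-invariant complete flags. We use two facts from Springer theory [16]:

- The group $S_k$ acts on $R\pi_*\mathbf C$. Over matrices with distinct eigenvalues it acts by reordering the eigenlines.
- Over the matrices whose only eigenvalue is $p$, this complex is a shifted semisimple perverse sheaf. Its sign-isotypic summand is the skyscraper at $p\cdot1$, of multiplicity one and in degree $2m$.

The fibre over $p\cdot1$ is the flag manifold $\mathrm{Fl}$. Its self-intersection in the Springer resolution $T^*\mathrm{Fl}$ is $\pm k!$, so its Gysin map is nonzero. It is therefore the inclusion of the skyscraper summand, up to a scalar.

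The space $\tilde{\mathcal L}_k$ is the pullback of $\tilde G$ to $\mathcal L_k$, and $\Phi$ is defined on $\mathcal L_k$. Proper base change and Poincaré duality then give
$$H_i(U_k(p),\Phi)\cong H_{i+2m}(\tilde{\mathcal L}_{(p,\dots,p)},\Phi)^{\rm sign},\qquad\gamma\mapsto\gamma\times\mathrm{Fl}.\tag{3.4}$$
The right side vanishes unless $i+2m=N$, that is, unless $i=r$.

Next we identify the $S_k$ action in terms of (2.9). For distinct $z_j$, the fibre $\tilde{\mathcal L}_z$ is just the set of operators with the given spectrum, and $S_k$ only relabels the eigenvalues. Both $V(z)$ and $d\log z_1\cdots d\log z_k$ change sign under a transposition, so $P_\Gamma$ is unaffected by relabelling. Thus $S_k$ acts on (2.9) by permuting the variables.

This action is defined on the pushforward of the local system (2.9) to $\mathrm{Sym}^k(\mathbf C^*\setminus\{1\})$. A local section of that pushforward is determined by its restriction to distinct eigenvalues. The same description therefore holds at $(p,\dots,p)$. So (3.4) identifies $H_r(U_k(p),\Phi)$ with the antisymmetric tensors $\Lambda^k\mathrm{Sol}$.

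It remains to compute the period. Since $\gamma$ is compact, Lemma 1 shows that it is also a cycle in the fibre of $\mathcal L_k$ over every $g$ near $p\cdot1$. Hence
$$Z_\gamma(g)=\int_\gamma\Phi\,\omega_g$$
is holomorphic near $p\cdot1$. The cycle $\gamma\times\mathrm{Fl}$ continues to nearby $z$ as
$$\Gamma=\big\{\big(u,\ h\,\mathrm{diag}(z)\,h^{-1},\ hE^{\rm std}_\bullet\big):\ u\in\gamma,\ h\in U(k)/U(1)^k\big\}.$$

For distinct $z_j$, Weyl's formula writes $d^{k^2}g$ as $V(z)^2d^kz$ times an invariant holomorphic volume form on $GL(k)/(\mathbf C^*)^k$. That form restricts to a nonzero multiple of the invariant measure on the totally real submanifold $U(k)/U(1)^k$. By (2.8),
$$P_\Gamma(z)=\text{const}\cdot V(z)\int_{U(k)}dh\;Z_\gamma\big(h\,\mathrm{diag}(z)\,h^{-1}\big),\tag{3.5}$$
with a nonzero constant independent of $\gamma$ and $z$.

The left side is the element of $\Lambda^k\mathrm{Sol}$ attached to $\gamma$, so it is a sum of determinants $\det f_i(z_j)$ of solutions of (2.5). Divide (3.5) by $V(z)$ and let all $z_j\to p$. On the left,
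$$\frac{\det f_i(z_j)}{V(z)}\;\longrightarrow\;\text{const}\cdot\det(\partial_p^{\,j-1}f_i)=\text{const}\cdot p^{-m}\,\mathrm{Wr}(f_1,\dots,f_k).$$
On the right we obtain a constant times $Z_\gamma(p\cdot1)=\pm p^{-m}\int_\gamma\Phi\,\omega$.

The powers of $p$ cancel, and we absorb the nonzero constants into $\xi_\gamma$. The construction is continuous in $p$, and the last statement of the theorem follows from (2.6). ∎

As a check, take $k=n$. The Grassmannian is then a point, with $\Delta_I(u)=\pm p^{I-1}$ and $\Delta_I(v)=\pm p^{I-1}(1-p)$. The only period is a multiple of
$$p^{\sum\alpha_I}(1-p)^{-\sum(\alpha_I+\beta_I)},$$
which is Abel's formula for the Wronskian of (2.5).

## 4. Interpretation for twistor superspace

For $n=4$, Theorem 1 answers the question about finite $t$ raised in [1]. Two scenarios were considered there. Either the ambitwistor construction extends to a family of deformed geometries, or the limit $t\to\pm\infty$ is needed to decouple gravity.

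We find that no deformation and no limit are needed. For every $t\notin2\pi i\mathbf Z$ the mirror is an open subset of the same quadric that appears in [4]. At $e^{-t}=1$ the bilinear form in (3.1) drops rank, and this is the singular point of the A-model.

The Kähler parameter survives in two places. The first is the factor $1/(1-e^{-t})$ in the volume form, which is exactly the normalization relating $\mathcal I$ to $J$ in (2.4). The second is the position of the eight removed hyperplanes, around which the twisted masses produce monodromy.

A constant rescaling of the volume form is equivalent to a rescaling of the B-model coupling. This suggests that on the compact quadric $t$ can be absorbed into that coupling. We offer this as an interpretation; the theorems above concern genus zero only.

The $\mathbf Z_2$ symmetry of [1] is now visible on the global geometry at finite $t$. Put $x_{n+1}=x_1/p$ and
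$$x_I'=u_{I+1},\qquad u_I'=-x_I,\qquad \eta'=\chi,\qquad\chi'=-\eta .$$
This preserves $F$, exchanges the two projective factors, and sends $p$ to $1/p$. By (3.2) it exchanges the $X$'s with the $Y$'s, up to a cyclic relabelling.

There is a corresponding symmetry for all $k$. The reversal $u_I\mapsto u_{n+1-I}$ maps $U_k(p)$ to $U_k(1/p)$, preserves $\omega$ up to sign, and exchanges the exponents $\alpha$ and $\beta$ up to relabelling. It is a geometric counterpart of the Mellin–Barnes continuation across the Grassmannian flop [17].

Finally, the superpotential and measure in (3.3) are those of the natural pairing on $\mathbf C^{4|4}\times(\mathbf C^{4|4})^*$. Once the hyperplanes are filled in and the masses are turned off, they have a manifest $GL(4|4)$ symmetry for all $p\ne0,1$. We have not shown that this group is the T-dual image of the isometries of $\mathbf{CP}^{3|4}$. For $k>1$ our mirror is established through its periods, and a derivation by T-duality remains open.

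## References

[1] M. Aganagic and C. Vafa, *Mirror symmetry and supermanifolds*, hep-th/0403192.

[2] K. Hori and C. Vafa, *Mirror symmetry*, hep-th/0002222.

[3] A. Neitzke and C. Vafa, *N=2 strings and the twistorial Calabi–Yau*, hep-th/0402128.

[4] E. Witten, Phys. Lett. B77 (1978) 394; *Perturbative gauge theory as a string theory in twistor space*, hep-th/0312171.

[5] S. P. Kumar and G. Policastro, *Strings in twistor superspace and mirror symmetry*, hep-th/0405236.

[6] H. Zou, *Notes on GLSMs for supermanifolds and their mirrors*, arXiv:2512.07671.

[7] A. Er, Z. Liu and M.-C. Tan, *Supergroup gauged linear sigma models and their physical mathematics*, arXiv:2608.19775.

[8] W. Gu and E. Sharpe, *A proposal for nonabelian mirrors*, arXiv:1806.04678.

[9] B. Marsh and K. Rietsch, *The B-model connection and mirror symmetry for Grassmannians*, Adv. Math. 366 (2020) 107027.

[10] T. Lam and N. Templier, *The mirror conjecture for minuscule flag varieties*, arXiv:1705.00758.

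[11] M. Kamgarpour and L. Yi, *Geometric Langlands for hypergeometric sheaves*, arXiv:2006.10870.

[12] S. Morier-Genoud, V. Ovsienko, R. Schwartz and S. Tabachnikov, *Linear difference equations, frieze patterns, and the combinatorial Gale transform*, Forum Math. Sigma 2 (2014).

[13] A. Schwarz, *Sigma models having supermanifolds as target spaces*, hep-th/9506070; A. Givental, *A mirror theorem for toric complete intersections*, alg-geom/9701016.

[14] A. Bertram, I. Ciocan-Fontanine and B. Kim, J. Algebraic Geom. 17 (2008) 275; I. Ciocan-Fontanine and B. Kim, Algebr. Geom. 1 (2014) 400; R. Webb, *The abelian-nonabelian correspondence for I-functions*, arXiv:1804.07786.

[15] I. Gelfand, M. Kapranov and A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990) 255, §2; N. Katz, *Exponential Sums and Differential Equations*, Princeton, 1990, §5.3.

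[16] G. Lusztig, Adv. Math. 42 (1981) 169; W. Borho and R. MacPherson, C. R. Acad. Sci. Paris 292 (1981) 707.

[17] N. Priddis, M. Shoemaker and Y. Wen, *Wall crossing and the Fourier–Mukai transform for Grassmann flops*, arXiv:2404.12303.
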